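\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Node}{\operatorname{Node}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Step}{\operatorname{Step}}
\newcommand{\Next}{\operatorname{Next}}

\title[Two Sets of Powers]
{Presburger Arithmetic with Two Sets of Powers and One Quantifier Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ and $\ell$ be multiplicatively independent integers. The structure $(\N,0,1,<,+,k^\N,\ell^\N)$ is known to have a decidable existential theory and an undecidable $\exists^*\forall^*\exists^*$-theory. We settle the remaining case: the $\exists^*\forall^*$-theory is undecidable, already for sentences with a single existential quantifier. We also prove this for any two sequences whose consecutive ratios converge to multiplicatively independent limits.
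\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the expansion of Presburger arithmetic by the two sets
\[
 k^\N=\{1,k,k^2,\dots\}\quad\text{and}\quad \ell^\N=\{1,\ell,\ell^2,\dots\},
\]
where $k,\ell\geq 2$ are multiplicatively independent integers. We write
\[
 \mathfrak N_{k,\ell}:=(\N,0,1,<,+,k^\N,\ell^\N).
\]
If $k$ and $\ell$ were dependent, both sets would be recognized by finite automata in a common base, and the whole theory would be decidable by B\"uchi's theorem \cite{Buchi}.

After undecidability results of Villemaire \cite{Villemaire} and B\`es \cite{Bes} for richer structures, Hieronymi and Schulz \cite{HS} proved that the theory of $\mathfrak N_{k,\ell}$ is undecidable. This is so even though multiplication is not definable, as shown by Schulz \cite{Schulz}. The sentences of \cite{HS} have four blocks of quantifiers. Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite{KLNOW} lowered this to three blocks, and they proved that the existential theory is decidable. The case of two blocks remained. It is recorded as open in September 2026 by Karimov, Nieuwveld and Ouaknine \cite[Section 1.1]{KNO}, and we know of no later progress. We settle it as follows.

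\begin{theorem}\label{th_1}
Let $k,\ell\geq2$ be multiplicatively independent. No algorithm decides whether a sentence
\[
 \exists y\,\forall x_1\cdots\forall x_{18}\,\phi(y,x_1,\dots,x_{18}),
\]
with $\phi$ quantifier-free, holds in $\mathfrak N_{k,\ell}$. The $\exists^*\forall^*$-theory of $\mathfrak N_{k,\ell}$ is $\Sigma^0_1$-complete.
\end{theorem}

The number of existential quantifiers is optimal, because the universal theory is decidable. We have not tried to minimize the number $18$.

The proof uses only the rate of growth of the two sets. Say that a set $U=\{u_0<u_1<\cdots\}$ of positive integers \emph{has ratio} $\alpha$ if $u_{n+1}/u_n\to\alpha$.

\begin{theorem}\label{th_2}
Let $U$ and $V$ have ratios $\alpha>1$ and $\beta>1$, where $\log\alpha/\log\beta$ is irrational. Then the $\exists\forall^*$-theory of $(\N,0,1,<,+,U,V)$ is undecidable.
\end{theorem}

This applies, for instance, to the Fibonacci numbers together with the powers of $2$. The same conclusion holds for the single predicate $\{2^n+3^n:n\in\N\}$; see Corollary~\ref{single_cor}.

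\medskip\noindent
The technical work takes place on the circle, following the method that G\"unayd\i n and \"Ozsahakyan \cite{GO} use for Beatty sequences. They translate a finite pattern of conditions on an integer into an intersection of arcs and complements of arcs, and they realize the pattern by the density of an irrational rotation. In our setting the leading digit of $\alpha^n$ in base $\beta$ has position $\lfloor n\log\alpha/\log\beta\rfloor$, which is a Beatty sequence. Prescribing the next few digits confines the corresponding point of the circle to a short arc. Our patterns ask for finitely many such arcs to be hit and for infinitely many others to be missed.

\medskip\noindent
The idea of storing a computation in the digits of several powers, by means of nested arcs, is due to Hieronymi and Schulz; see \cite{KNO} for a general account in terms of counter machines. In that coding the data sit in a sparse set of powers, and a sentence has to speak about \emph{consecutive} members of that set. This costs a block of quantifiers. Here each power that stores a configuration also stores the address of the next one. The next configuration is then the value of a term, and a universal sentence can check the whole computation. The price is that many more powers may look like configurations by accident. Ruling this out is the main part of the proof, and it requires no transcendence theory.

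\medskip\noindent
Section~\ref{circle_section} collects the facts about rotations that we need. In Section~\ref{pattern_section} we realize the patterns for real powers, and in Section~\ref{digit_section} we transfer them to $U$ and $V$.

\medskip\noindent
Section~\ref{machine_section} writes down the sentence attached to a counter machine. The two theorems are deduced in Section~\ref{last_section}.

\medskip\noindent
\emph{Notations and Conventions.} We have $0\in\N$. Throughout, $\alpha,\beta>1$ are fixed real numbers such that
\[
 \theta:=\log\alpha/\log\beta
\]
is irrational, and $U=\{u_0<u_1<\cdots\}$ and $V=\{v_0<v_1<\cdots\}$ are sets of positive integers with ratios $\alpha$ and $\beta$.

\medskip\noindent
The distance from $t$ to the nearest integer is $\|t\|$, and $|X|$ is the Lebesgue measure of $X\subseteq\R$. Implied constants may depend on $\alpha$, $\beta$ and the numbers called $E$ and $E'$ below. An exponent on a function denotes iteration.

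\section{The Circle and Its Orbits}\label{circle_section}
We identify $[1,\beta)$ with the circle $\R/\Z$ through the map $\log_\beta$, and we let $\mu$ be the measure on $[1,\beta)$ that corresponds to arc length. The measure $\mu$ and Lebesgue measure are bounded by constant multiples of each other.

\medskip\noindent
For $n\in\N$ put
\[
 j(n):=\lceil n\theta\rceil\quad\text{and}\quad \xi_n:=\beta^{j(n)}\alpha^{-n}\in[1,\beta).
\]
Then $\xi_n$ corresponds to the point $-n\theta$ of the circle. We use two classical facts about this orbit: Weyl's equidistribution theorem \cite[Chapter 1]{KN}, and the best approximation property of convergents \cite[Chapter II]{Khinchin}.

\begin{lemma}\label{orbit_lemma}
\leavevmode
\begin{enumerate}
 \item If $F\subseteq[1,\beta)$ is a finite union of intervals, then the number of $n<q$ with $\xi_n\in F$ is $(\mu(F)+o(1))q$ as $q\to\infty$.
 \item If $q$ is the denominator of a convergent of $\theta$, then $\|d\theta\|\geq\frac1{2q}$ for all integers $d$ with $0<d<q$.
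\end{enumerate}
\end{lemma}

\noindent
For $q$ as in the second part, an arc of length $l$ contains at most $2ql+1$ of the points $-n\theta$ with $0\leq n<q$.

\medskip\noindent
The next lemma lets us pass from real powers to the sets $U$ and $V$.

\begin{lemma}\label{limit_lemma}
Every $\xi>0$ is the limit of $u_{N'}/v_N$ along a sequence of pairs $(N,N')$ with $N,N'\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of positive numbers that are such limits. It is closed in $(0,\infty)$. For each large $N'$ there is $N$ with $v_N\leq u_{N'}<v_{N+1}$, so $\Omega$ has a point in $[1,\beta]$. Shifting $N'$ or $N$ by one shows that $\Omega$ is invariant under multiplication by $\alpha^{\pm1}$ and $\beta^{\pm1}$. The group generated by $\alpha$ and $\beta$ is dense in $(0,\infty)$ by Lemma~\ref{orbit_lemma}(1). Hence $\Omega=(0,\infty)$.
\end{proof}

\section{Patterns of Powers}\label{pattern_section}
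We want to control, for all large $m$ at once, whether $\xi\alpha^m$ lies slightly above a difference of two powers of $\beta$.

\begin{definition}
For $E>1$ and $m\in\N$, let
\[
 M_E:=\{\beta^a-\beta^b+r: a,b\in\N,\ a>b,\ 1\leq r\leq E\},
\]
\[
 Z_m(E):=\{\xi\in[1,\beta]:\xi\alpha^m\in M_E\}.
\]
\end{definition}

\noindent
For integers $a>b$ we have
\begin{equation}\label{size}
 (1-\beta^{-1})\beta^a\leq\beta^a-\beta^b<\beta^a.
\end{equation}
So $M_E$ is a locally finite union of closed intervals, and each $Z_m(E)$ is closed.

\begin{lemma}\label{thin_lemma}
Let $X\geq 2E$ and $1\leq Y\leq\beta X$. Then $M_E\cap[X,X+Y]$ is covered by $O(\log 2Y)$ intervals of length $E$.
\end{lemma}

\begin{proof}
Suppose that $\beta^a-\beta^b+r\in[X,X+Y]$, with $a,b,r$ as in the definition. Then $\beta^a-\beta^b$ lies in $[X-E,X+Y]$, which is contained in $[X/2,(1+\beta)X]$. By \eqref{size} there are $O(1)$ choices for $a$.

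\medskip\noindent
Fix $a$, and let $b_0$ be the least possible value of $b$. Any other possible value satisfies
\[
 (1-\beta^{-1})\beta^b\leq\beta^b-\beta^{b_0}\leq Y+E.
\]
As $b\geq0$, this leaves $O(\log 2Y)$ choices for $b$.
\end{proof}

\noindent
Taking $X=\alpha^m$ and $Y=\beta X$ gives the following.

\begin{corollary}\label{thin_cor}
If $\alpha^m\geq2E$, then $Z_m(E)$ is covered by $O(m)$ intervals of length $E\alpha^{-m}$.
\end{corollary}

\medskip\noindent
Suppose now that we arrange $\xi\alpha^n=\beta^j+t$, where $t$ ranges over a fixed interval of \emph{negative} numbers. The next two lemmas show that we can keep $\xi\alpha^m$ out of $M_E$ for $m>n$ and for $m<n$, respectively. The sign of $t$ is used in both proofs. It makes exact relations such as $3=2^2-2^0$ harmless.

\begin{lemma}\label{above_lemma}
Let $E>1$, and let $W\subseteq(-\infty,0)$ be a nonempty bounded open interval. For every sufficiently large integer $j$, the set
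\[
 \{t\in W:\alpha^d(\beta^j+t)\notin M_E\text{ for all integers }d\geq1\}
\]
has positive measure.
\end{lemma}

\begin{proof}
Take $j$ so large that $\beta^j+\inf W\geq\max\{2E,|W|\}$. If $\alpha^d|W|\geq1$, then Lemma~\ref{thin_lemma} applies to the interval $\alpha^d(\beta^j+W)$. So the set of $t\in W$ with $\alpha^d(\beta^j+t)\in M_E$ has measure
\[
 O\big(\alpha^{-d}\log(2\alpha^d|W|)\big).
\]
Hence there is $d_0$, independent of $j$, such that the conditions with $d\geq d_0$ together remove at most half of the measure of $W$.

\medskip\noindent
Now fix $d$ with $1\leq d<d_0$. We claim that for large $j$ this $d$ removes nothing. Otherwise, for infinitely many $j$ we have $\alpha^d(\beta^j+t)=\beta^a-\beta^b+r$ with $t\in W$, $a>b$ and $1\leq r\leq E$. Then
\[
 \alpha^d-(\beta^{a-j}-\beta^{b-j})=(r-\alpha^dt)\beta^{-j}.
\]
The right side is positive, because $t<0$, and it tends to $0$ as $j\to\infty$. By \eqref{size} the integers $a-j$ are bounded, so along a subsequence they have a constant value $c$. Then $\beta^{b-j}$ converges to $\beta^c-\alpha^d$ without being equal to it. The only real accumulation point of $\beta^\Z$ is $0$. So $\alpha^d=\beta^c$, which contradicts the irrationality of $\theta$.
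\end{proof}

\begin{lemma}\label{below_lemma}
Let $E$ and $W$ be as in Lemma~\ref{above_lemma}, and let $n_0\in\N$. Let $O\subseteq(1,\beta)$ be an open set such that $O\setminus\bigcup_{m>n_0}Z_m(E)$ has positive measure. Then for infinitely many $n$ the interval
\[
 J_n:=\alpha^{-n}(\beta^{j(n)}+W)=\xi_n+\alpha^{-n}W
\]
is contained in $O$ and is disjoint from $Z_m(E)$ for all $m$ with $n_0<m<n$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ be the $\mu$-measure of $O\setminus\bigcup_{m>n_0}Z_m(E)$, and put $E':=E-\inf W$. We first note that for $m<n$,
\begin{equation}\label{enlarge}
 J_n\cap Z_m(E)\neq\emptyset\quad\Longrightarrow\quad\xi_n\in Z_m(E').
\end{equation}
Indeed, if $(\xi_n+\alpha^{-n}t)\alpha^m=\beta^a-\beta^b+r$ with $t\in W$ and $1\leq r\leq E$, then $\xi_n\alpha^m=\beta^a-\beta^b+r'$, where $r'=r-\alpha^{m-n}t$ lies in $[1,E']$.

\medskip\noindent
Let $q$ tend to infinity through the denominators of the convergents of $\theta$, and put $m_1:=\lceil2\log_\alpha q\rceil$. By Corollary~\ref{thin_cor} and Lemma~\ref{orbit_lemma}(2), there is a constant $C$ such that, whenever $\alpha^m\geq2E'$,
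\begin{equation}\label{count}
 \#\{n<q:\xi_n\in Z_m(E')\}\leq Cm(q\alpha^{-m}+1).
\end{equation}
Fix $m_0>n_0$, independent of $q$, such that
\[
 \alpha^{m_0}\geq2E'\quad\text{and}\quad C\sum_{m\geq m_0}m\alpha^{-m}\leq\frac\kappa6 .
\]
We count the suitable $n<q$ by treating three ranges of $m$.

\medskip\noindent
\underline{Range 1:} $n_0<m<m_0$.

\noindent
The set $O_1:=O\setminus\bigcup_{n_0<m<m_0}Z_m(E)$ is open, and $\mu(O_1)\geq\kappa$. So it contains a finite union $F$ of closed intervals with $\mu(F)\geq\kappa/2$. If $n$ is large and $\xi_n\in F$, then $J_n\subseteq O_1$. By Lemma~\ref{orbit_lemma}(1), for large $q$ at least $\kappa q/3$ of the integers $n<q$ satisfy $J_n\subseteq O_1$.

\medskip\noindent
\underline{Range 2:} $m_0\leq m\leq m_1$.

\noindent
Summing \eqref{count}, we see that at most $\kappa q/6+O(\log^2q)$ of the integers $n<q$ satisfy $\xi_n\in Z_m(E')$ for some $m$ in this range.

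\medskip\noindent
\underline{Range 3:} $m_1<m<n$.

\noindent
Suppose that $m_1<m<n<q$ and $\xi_n\in Z_m(E')$. Put $d:=n-m$, so that $0<d<q$. We have
\[
 \beta^{j(n)}\alpha^{-d}=\xi_n\alpha^m=\beta^a-\beta^b+r
\]
with $g:=a-b\geq1$ and $1\leq r\leq E'$. Taking logarithms gives
\begin{equation}\label{congruence}
 -d\theta\equiv\log_\beta(1-\beta^{-g})+\eta\pmod1,
\end{equation}
where
\[
 \eta:=\log_\beta\Big(1+\frac r{\beta^a-\beta^b}\Big).
\]
For large $q$ we have $\alpha^m\geq 2E'$, so $\beta^a-\beta^b$ lies between $\alpha^m/2$ and $\beta\alpha^m$. Since $1\leq r\leq E'$, there are constants $c_1,c_2>0$ with
\begin{equation}\label{eta}
 c_1\alpha^{-m}\leq\eta\leq c_2\alpha^{-m}.
\end{equation}
In particular $0<\eta\leq c_2q^{-2}<\frac1{4q}$ for large $q$.

\medskip\noindent
As $\|d\theta\|\geq\frac1{2q}$, the congruence \eqref{congruence} gives $|\log_\beta(1-\beta^{-g})|\geq\frac1{4q}$. Hence $g=O(\log q)$. For a given $g$, the same congruence confines $-d\theta$ to an arc of length $\frac1{4q}$, so there is at most one possible $d$. The pair $(g,d)$ determines $\eta$, and then \eqref{eta} leaves $O(1)$ possibilities for $m$. Since $n=m+d$, this range affects only $O(\log q)$ of the integers $n<q$.

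\medskip\noindent
By \eqref{enlarge}, at least $\kappa q/6-O(\log^2q)$ of the integers $n<q$ satisfy the conclusion of the lemma. This number tends to infinity with $q$.
\end{proof}

\medskip\noindent
We can now realize the patterns that we need. In the first condition below, $R_i$ will hold the data and $\beta^{j_{i-1}}$ will be the address of the preceding entry.

\begin{proposition}\label{pattern_prop}
Let $E>1$, and let $R_1,\dots,R_T$ be nonempty open subintervals of $(1,E)$. Let $G\geq1$ and $j_0$ be integers with $\beta^{j_0}\geq E$. Then there are integers $n_0,\dots,n_T$ and $j_1,\dots,j_T$ with
\[
 \alpha^{n_0}\geq2E,\qquad n_i-n_{i-1}\geq G,\qquad j_i-j_{i-1}\geq G\qquad(1\leq i\leq T),
\]
such that the following hold for all $\xi$ in a subset of $(1,\beta)$ of positive measure:
\begin{enumerate}
 \item $\xi\alpha^{n_i}\in\beta^{j_i}-\beta^{j_{i-1}}+R_i$ for $1\leq i\leq T$;
 \item $\xi\alpha^m\notin M_E$ for every $m>n_0$ other than $n_1,\dots,n_T$.
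\end{enumerate}
\end{proposition}

\begin{proof}
We choose $n_i$, $j_i$ and an open interval $O_i\subseteq(1,\beta)$ by recursion on $i$. We require that every $\xi\in O_i$ satisfy those conditions in (1) and (2) which concern exponents at most $n_i$, and that
\[
 O_i\setminus\bigcup_{m>n_i}Z_m(E)
\]
have positive measure. For $i=T$ this is the proposition.

\medskip\noindent
Let $O_0:=(1,\beta)$. By Corollary~\ref{thin_cor} we can take $n_0$ with $\alpha^{n_0}\geq2E$ and $\sum_{m>n_0}|Z_m(E)|<\beta-1$.

\medskip\noindent
Suppose that the choices have been made for $i-1$. The interval $W:=R_i-\beta^{j_{i-1}}$ consists of negative numbers. Apply Lemma~\ref{below_lemma} to $W$, $O_{i-1}$ and $n_{i-1}$. Among the integers $n$ that it provides, take one so large that $n\geq n_{i-1}+G$, that $j(n)\geq j_{i-1}+G$, and that Lemma~\ref{above_lemma} holds for $j(n)$. Put
\[
 n_i:=n,\qquad j_i:=j(n),\qquad O_i:=J_n.
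\]
The first requirement holds by Lemma~\ref{below_lemma} and the definition of $J_n$. For $\xi=\alpha^{-n}(\beta^{j(n)}+t)$ we have $\xi\alpha^{n+d}=\alpha^d(\beta^{j(n)}+t)$, so the second requirement holds by Lemma~\ref{above_lemma}.
\end{proof}

\section{Alternating Digits}\label{digit_section}
For $x\in\N$, let $\sigma(x)$ be the least element of $V$ greater than $x$, and let $\pi(x)$ be the largest element of $U\cup\{0\}$ not exceeding $x$. Put
\[
 \delta(x):=\sigma(x)-x\quad\text{and}\quad D_e(x):=\sigma(\delta^e(x))\quad(0\leq e\leq4).
\]
We call $D_0(x),\dots,D_4(x)\in V$ the \emph{digits} of $x$. Since $\delta^{e+1}(x)=D_e(x)-\delta^e(x)$, they enter $x$ with alternating signs. In particular,
\[
 x=D_0(x)-D_1(x)+\delta^2(x).
\]

\medskip\noindent
For a real number $w>0$, let $\hat\sigma(w)$ be the least element of $\beta^\Z$ greater than $w$. Define $\hat\delta$ and $\hat D_e$ from $\hat\sigma$ by the same formulas.

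\medskip\noindent
We fix an integer $G\geq1$ such that
\begin{equation}\label{G}
 \beta^{-G}<1-\beta^{-1},\qquad\beta^{-G}<1-\alpha^{-1},\qquad\alpha^{-G}<\alpha-1.
\end{equation}

\begin{lemma}\label{digit_lemma}
Let $a_0,\dots,a_4$ be integers with $a_e-a_{e+1}\geq G$ for $e<4$, and let $0<\rho<\beta^{a_4-G}$. Put
\[
 w:=\beta^{a_0}-\beta^{a_1}+\beta^{a_2}-\beta^{a_3}+\beta^{a_4}-\rho.
\]
Then for $0\leq e\leq4$ we have $\hat D_e(w)=\beta^{a_e}$ and
\[
 \beta^{a_e-1}<(1-\beta^{-G})\beta^{a_e}<\hat\delta^e(w)<\beta^{a_e}.
\]
\end{lemma}

\begin{proof}
Put $w_5:=\rho$ and $w_e:=\beta^{a_e}-w_{e+1}$, so that $w_0=w$. Downward induction on $e$ gives $0<w_{e+1}<\beta^{a_e-G}$, and hence
\[
 (1-\beta^{-G})\beta^{a_e}<w_e<\beta^{a_e}.
\]
The left side exceeds $\beta^{a_e-1}$ by \eqref{G}. So $\hat\sigma(w_e)=\beta^{a_e}$ and $\hat\delta(w_e)=w_{e+1}$.
\end{proof}

\medskip\noindent
A single natural number $y$ will describe a finite linked list.

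\begin{definition}\label{node_def}
Let $y\in\N$, and put $z:=\pi(y)$ and $h:=y-z$. A number $x$ is a \emph{node} of $y$ if
\[
 x\in U,\qquad h<x\leq z,\qquad D_3(z)\leq\delta^2(x)\leq D_2(z).
\]
The \emph{link} of $x$ is $x':=\pi(D_1(x))$. We say that $x$ \emph{carries} the triple $(c_2,c_3,c_4)\in\N^3$ if
\[
 \sigma^{c_e}(D_e(x))=D_e(z)\quad\text{for }e=2,3,4.
\]
\end{definition}

\noindent
On $V$, the function $\sigma$ is the successor map. So a number carries at most one triple, and $z$ carries $(0,0,0)$.

\begin{proposition}\label{list_prop}
Let $C_1,\dots,C_T\in\N^3$ with $C_T=(0,0,0)$. Then there is $y\in\N$ with exactly $T$ nodes $x_1<\cdots<x_T$, such that $x_T=\pi(y)$, each $x_i$ carries $C_i$, and $x_i'=x_{i-1}$ for $1<i\leq T$.
\end{proposition}

\begin{proof}
Let $L$ be the largest entry of the triples, and put $\Lambda:=L+G$ and $E:=\beta^\Lambda$. For $C_i=(c_2,c_3,c_4)$, put
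\[
 a_{i,2}:=\Lambda-c_2,\qquad a_{i,3}:=-c_3,\qquad a_{i,4}:=-\Lambda-c_4,
\]
and
\[
 R_i:=\{\beta^{a_{i,2}}-\beta^{a_{i,3}}+\beta^{a_{i,4}}-\rho:0<\rho<\beta^{a_{i,4}-G}\}.
\]
The successive differences of these exponents are at least $G$, and $1\leq a_{i,2}\leq\Lambda$. So $R_i\subseteq(1,E)$, by the estimate for $e=2$ in Lemma~\ref{digit_lemma}.

\medskip\noindent
Apply Proposition~\ref{pattern_prop} with $j_0:=\Lambda+G$. The ring $\Z[\beta,\beta^{-1}]$ is countable, so we may choose $\xi$ as in that proposition such that no $\xi\alpha^m$ lies in this ring. Put $a_{i,0}:=j_i$ and $a_{i,1}:=j_{i-1}$. Lemma~\ref{digit_lemma} gives
\begin{equation}\label{real_nodes}
 \hat D_e(\xi\alpha^{n_i})=\beta^{a_{i,e}}\quad(0\leq e\leq4)\qquad\text{and}\qquad\hat\delta^2(\xi\alpha^{n_i})\in(1,E).
\end{equation}
For every $m>n_0$ other than $n_1,\dots,n_T$, we have
\begin{equation}\label{real_nonnodes}
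 \hat\delta^2(\xi\alpha^m)\notin[1,E].
\end{equation}
To see this, write $\xi\alpha^m=\beta^a-\beta^b+r$, where $\beta^a$ and $\beta^b$ are the first two digits and $r=\hat\delta^2(\xi\alpha^m)$. Suppose that $1\leq r\leq E$. Then $b>0$ because $\beta^b>r$, and $a>b$ because $\xi\alpha^m>E$. So $\xi\alpha^m\in M_E$, contrary to the choice of $\xi$.

\medskip\noindent
By Lemma~\ref{limit_lemma}, let $(N,N')$ run through a sequence with $N,N'\to\infty$ and $u_{N'}/v_N\to\xi$. For fixed integers $a$ and $m$ we then have
\[
 v_{N+a}/v_N\to\beta^a\quad\text{and}\quad u_{N'+m}/v_N\to\xi\alpha^m.
\]
Suppose that $x\in\N$ varies along the sequence with $x/v_N\to w$, where $w>0$ is not in $\Z[\beta,\beta^{-1}]$. If $\hat\sigma(w)=\beta^a$, then $\beta^{a-1}<w<\beta^a$. So eventually $\sigma(x)=v_{N+a}$, and $\delta(x)/v_N\to\hat\delta(w)$. The number $\hat\delta(w)$ is again positive and outside the ring, so this step can be repeated.

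\medskip\noindent
Put
\[
 x_i:=u_{N'+n_i},\qquad z:=x_T,\qquad h:=u_{N'+n_0},\qquad y:=z+h.
\]
We check that $y$ works once $(N,N')$ is far enough along the sequence. Only finitely many conditions are involved.

\medskip\noindent
First, $y/z$ tends to $1+\alpha^{n_0-n_T}$, which is less than $\alpha$ by \eqref{G}. So eventually $\pi(y)=z$, and the notation agrees with Definition~\ref{node_def}. By \eqref{real_nodes}, eventually
\[
 D_e(x_i)=v_{N+a_{i,e}}\quad\text{for all }i\text{ and }e.
\]
Since $C_T=(0,0,0)$, this shows that $x_i$ carries $C_i$. It also gives $D_3(z)=v_N$ and $D_2(z)/v_N\to E$.

\medskip\noindent
The elements of $U$ in $(h,z]$ are the numbers $u_{N'+m}$ with $n_0<m\leq n_T$, and
\[
 \delta^2(u_{N'+m})/v_N\to\hat\delta^2(\xi\alpha^m).
\]
By \eqref{real_nodes} and \eqref{real_nonnodes}, eventually the nodes of $y$ are exactly $x_1,\dots,x_T$.

\medskip\noindent
Finally, let $i>1$. Then $D_1(x_i)=v_{N+j_{i-1}}$, so
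\[
 \frac{D_1(x_i)}{x_{i-1}}\to\frac{\beta^{j_{i-1}}}{\xi\alpha^{n_{i-1}}}.
\]
By Lemma~\ref{digit_lemma} and \eqref{G}, this limit lies in $(1,\alpha)$. So eventually $D_1(x_i)$ lies between $x_{i-1}$ and the next element of $U$, which means that $x_i'=x_{i-1}$.
\end{proof}

\section{Counter Machines}\label{machine_section}
A \emph{machine} has states $0,\dots,S$ and two counters with values in $\N$. To match the digits, we call them counter $2$ and counter $3$. A \emph{configuration} is a triple $(c_2,c_3,c_4)$, where $c_2$ and $c_3$ are the values of the counters and $c_4\leq S$ is the state. The state $S$ is the halting state. Each state $s<S$ has one instruction, of one of the following kinds, with $e\in\{2,3\}$:
\begin{enumerate}
 \item[(I)] add $1$ to counter $e$ and go to state $s_1$;
 \item[(II)] if counter $e$ is zero, go to state $s_1$; otherwise subtract $1$ from it and go to state $s_2$.
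\end{enumerate}
By Minsky's theorem \cite[Chapter 14]{Minsky}, the set of machines that halt when started in $(0,0,0)$ is $\Sigma^0_1$-complete.

\medskip\noindent
Fix a machine. For now we allow $\sigma$, $\pi$ and subtraction in terms. Then $z$, $h$, $x'$, $\delta^2(x)$ and the digits are terms in the variables $x$ and $y$. Being a node of $y$ is expressed by a quantifier-free formula $\Node(x)$, from which we suppress $y$. Let $\St_s(x)$ be the formula
\[
 \sigma^s(D_4(x))=D_4(z).
\]

\medskip\noindent
For $s<S$ we define $\Step_s(x)$ as follows. If the instruction of $s$ is of kind (I), it is
\[
 D_{5-e}(x')=D_{5-e}(x)\ \wedge\ \sigma(D_e(x'))=D_e(x)\ \wedge\ \St_{s_1}(x').
\]
If the instruction is of kind (II), it is the conjunction of the three formulas
\begin{gather*}
 D_{5-e}(x')=D_{5-e}(x),\\
 D_e(x)=D_e(z)\ \rightarrow\ \big(D_e(x')=D_e(x)\wedge\St_{s_1}(x')\big),\\
 D_e(x)\neq D_e(z)\ \rightarrow\ \big(D_e(x')=\sigma(D_e(x))\wedge\St_{s_2}(x')\big).
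\end{gather*}

\begin{lemma}\label{step_lemma}
Suppose that $x$ carries a configuration with state $s<S$. Then $\Step_s(x)$ holds if and only if $x'$ carries the next configuration.
\end{lemma}

\begin{proof}
All digits lie in $V$, where $\sigma$ is injective and has no periodic points. Suppose that $\sigma^c(D_e(x))=D_e(z)$. Then $c=0$ exactly when $D_e(x)=D_e(z)$. Moreover,
\begin{align*}
 \sigma^{c}(D_e(x'))=D_e(z)&\iff D_e(x')=D_e(x),\\
 \sigma^{c+1}(D_e(x'))=D_e(z)&\iff\sigma(D_e(x'))=D_e(x),\\
 \sigma^{c-1}(D_e(x'))=D_e(z)&\iff D_e(x')=\sigma(D_e(x)),
\end{align*}
where $c\geq1$ in the last line. The lemma follows by comparing these equivalences with the definition of $\Step_s$.
\end{proof}

\medskip\noindent
Let $\psi(x,y)$ be the conjunction of $\Node(z)$ and the formulas
\[
 \big(\Node(x)\wedge\St_s(x)\big)\rightarrow\big(x'<x\wedge\Node(x')\wedge\Step_s(x)\big)
\]
for $s<S$. It is quantifier-free, and it is computable from the machine.

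\begin{proposition}\label{halting_prop}
The machine halts from $(0,0,0)$ if and only if $\exists y\,\forall x\,\psi(x,y)$ holds in $\N$.
\end{proposition}

\begin{proof}
Suppose that $y$ satisfies $\forall x\,\psi(x,y)$. Then $z$ is a node, and it carries the initial configuration. If a node $x$ carries a configuration that is not halting, then $x'$ is a smaller node, and it carries the next configuration by Lemma~\ref{step_lemma}. There is no infinite decreasing sequence in $\N$, so the machine halts.

\medskip\noindent
Conversely, suppose that the machine halts. List its run as $C_T,C_{T-1},\dots,C_1$, where $C_T=(0,0,0)$ and $C_1$ is the halting configuration. Take $y$ as in Proposition~\ref{list_prop}. Then $z=x_T$ is a node. Suppose that $x$ is a node and that $\St_s(x)$ holds with $s<S$. Then $x=x_i$ for some $i$, and $s$ is the state of $C_i$, so $i>1$. Hence $x'=x_{i-1}$ is a smaller node that carries the next configuration, and $\Step_s(x)$ holds by Lemma~\ref{step_lemma}.
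\end{proof}

\section{No Decision Procedure}\label{last_section}
It remains to remove the function symbols from $\psi$ without adding existential quantifiers. For an infinite set $A$ of positive integers, let $\Next_A(a,a')$ say that $a<a'$ are consecutive elements of $A\cup\{0\}$.

\begin{lemma}\label{next_lemma}
If $A$ has ratio $\gamma>1$, then $\Next_A$ is defined by a quantifier-free formula in $(\N,0,1,<,+,A)$.
\end{lemma}

\begin{proof}
Choose a rational number $c$ with $\gamma<c<\gamma^2$. For all sufficiently large $a\in A$, the successor of $a$ is the only $a'\in A$ with $a<a'\leq ca$. The finitely many remaining pairs can be listed.
\end{proof}

\medskip\noindent
The following is Theorem~\ref{th_2} in a slightly stronger form; its hypothesis holds for $(\N,0,1,<,+,U,V)$ by Lemma~\ref{next_lemma}.

\begin{theorem}\label{general_th}
Let $\mathfrak M$ be an expansion of $(\N,0,1,<,+,U)$ in which $\Next_V$ is existentially definable. Then the $\exists\forall^*$-theory of $\mathfrak M$ is $\Sigma^0_1$-hard.
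\end{theorem}

\begin{proof}
By the hypothesis and Lemma~\ref{next_lemma}, the graphs of $\sigma$ and $\pi$ have existential definitions:
\begin{align*}
 \sigma(t)=v'&\iff\exists v\,\big(\Next_V(v,v')\wedge v\leq t<v'\big),\\
 \pi(t)=u&\iff\exists u'\,\big(\Next_U(u,u')\wedge u\leq t<u'\big).
\end{align*}
These definitions do not depend on the machine.

\medskip\noindent
Introduce a new variable for each subterm of $\psi$ that begins with $\sigma$ or $\pi$, and let $\vec w$ be the tuple of these variables. Let $\psi^*(x,y,\vec w)$ be the result of substituting them into $\psi$. Let $\chi(x,y,\vec w)$ be the existential formula which says, using the definitions above, that each new variable has its intended value. The functions are total, so for all $x$ and $y$ exactly one tuple $\vec w$ satisfies $\chi$. Therefore $\psi(x,y)$ is equivalent to
\[
 \forall\vec w\,\big(\chi(x,y,\vec w)\rightarrow\psi^*(x,y,\vec w)\big).
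\]
This formula has a universal prenex form. Subtraction occurs only inside linear equations and inequalities, and it is removed by moving terms to the other side. Proposition~\ref{halting_prop} now gives a many-one reduction from the halting problem.
\end{proof}

\medskip\noindent
For sets of powers the number of new variables does not depend on the machine.

\begin{proof}[Proof of Theorem~\ref{th_1}]
Take $V=k^\N$ and $U=\ell^\N$. The graphs of $\sigma$ and $\pi$ are then quantifier-free:
\begin{align*}
 \sigma(t)=v&\iff v\in k^\N\wedge t<v\wedge(v=1\vee v\leq kt),\\
 \pi(t)=u&\iff t=u=0\ \vee\ (u\in\ell^\N\wedge u\leq t<\ell u).
\end{align*}
Also $\sigma^s(v)=k^sv$ for $v\in V$, so applying $\sigma$ to a digit requires no new variable. We therefore need new variables only for $z$, for $x'$, and for the five digits of each of $x$, $x'$ and $z$. Together with $x$, this makes $18$ universal quantifiers. The first assertion and $\Sigma^0_1$-hardness follow as in the preceding proof.

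\medskip\noindent
For the upper bound we use the theorem of \cite{KLNOW} that the existential theory of $(\Z,0,1,<,+,k^\N,\ell^\N)$ is decidable. It implies that the universal theory of $\mathfrak N_{k,\ell}$ is decidable. An $\exists^*\forall^*$-sentence is true exactly when some substitution of numerals for its existential variables gives a true universal sentence. So the $\exists^*\forall^*$-theory is recursively enumerable.
\end{proof}

\medskip\noindent
Let $\nu_k(x)$ be the largest power of $k$ dividing $x\geq1$, and let $\nu_k(0)=1$. Nieuwveld \cite{Nieuwveld} has shown that B\"uchi arithmetic in two coprime bases has a decidable existential theory. One alternation is again enough to lose decidability.

\begin{corollary}
If $k,\ell\geq2$ are multiplicatively independent, then the $\exists\forall^{18}$-theory of $(\N,0,1,<,+,\nu_k,\nu_\ell)$ is undecidable.
\end{corollary}

\begin{proof}
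We have $x\in k^\N$ if and only if $\nu_k(x)=x$, and likewise for $\ell$.
\end{proof}

\medskip\noindent
Our last consequence concerns a single predicate. The undecidability of the full theory in this case was observed in \cite{KNO}, by recovering the two sets of powers from consecutive terms. We use the same device.

\begin{corollary}\label{single_cor}
Let $2\leq k<\ell$ be multiplicatively independent, and let $A=\{k^n+\ell^n:n\in\N\}$. Then the $\exists\forall^*$-theory of $(\N,0,1,<,+,A)$ is undecidable.
\end{corollary}

\begin{proof}
Take $U=A$ and $V=\{(\ell-k)k^n:n\in\N\}$, which have ratios $\ell$ and $k$. If $a=k^n+\ell^n$ and $a'$ is the next element of $A$, then $\ell a-a'=(\ell-k)k^n$. So $\Next_V(v,v')$ holds if and only if either $(v,v')=(0,\ell-k)$ or
\[
 \exists a\,\exists a'\,\big(\Next_A(a,a')\wedge a>0\wedge v+a'=\ell a\wedge v'=kv\big).
\]
This is an existential condition by Lemma~\ref{next_lemma}, so Theorem~\ref{general_th} applies.
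\end{proof}

\medskip\noindent
{\it Question.} Theorem~\ref{th_1} shows that two blocks of quantifiers give exactly the degree of the halting problem. Does the full theory of $\mathfrak N_{k,\ell}$ have a higher Turing degree?

\end{document}
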